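# Quadratic complexes of general curves and a Lefschetz theorem for the Wronski map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the quadratic complexes containing all $(j-1)$-planes that meet a general curve of genus $g$ and degree at least $2g-2$. For a general paracanonical curve of any level, such a complex exists if and only if $g\ge 4j+3$. The boundary case is decided by a first order obstruction. This obstruction is multiplication by a linear form in the coordinate ring of the Grassmannian of pencils of polynomials, modulo the coefficients of the Wronskian. We prove the hard Lefschetz theorem and the Hodge–Riemann relations for this ring.

## 1. Introduction

This paper is about the quadratic equations of the variety of linear spaces meeting a general curve. We work over $\mathbb C$. Let $X\subset\mathbb P^r$ be a reduced curve embedded by a complete linear series $V=H^0(X,L)$, and let $1\le j\le r$. A *quadratic complex* of $(j-1)$-planes is a section of $\mathcal O(2)$ on $\mathrm{Gr}(j,V^\vee)$. Put
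$$I_j(X)=\{\text{quadratic complexes vanishing on every $(j-1)$-plane that meets } X\}.$$

**Problem 1.1.** What is $\dim I_j(C)$ for a general curve $C$ and a general nonspecial $L$? What is it when $L=K_C\otimes\eta$ with $\eta$ torsion?

The space $I_1(C)$ consists of the quadrics containing $C$. For general $L$ its dimension is given by the maximal rank theorem [BE], [L]. We know of no earlier treatment of the case $j\ge2$.

For paracanonical curves, the closest known question is the Prym–Green conjecture. It predicts the number of linear syzygies among the quadrics, and it holds in odd genus [FK]. In even genus it asks for a square matrix to be nonsingular. At level two this has been verified by computer for $g\le 30$, $g\ne 8,16$ [CEFS], [PW], and it fails for $g=8,16$ [CFVV], [T]. Problem 1.1 also leads to a square matrix, in genus $4j+2$. The two questions coincide in genus $6$, where at level two they express the generic finiteness of the Prym map. We show that the second matrix is nonsingular for every $j$. We do not prove the Prym–Green conjecture itself.

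Throughout we write
$$d=r+1-2j,\qquad s_i=\frac1{i+1}\binom{d+i}{i}\binom{d-1+i}{i},\qquad \chi_j=\sum_{i=0}^{j}(-1)^i\binom gi s_{j-i}.$$

**Theorem 1.2.** *Let $r\ge3$. Let $(C,L)$ be either a general curve of genus $g$ with a general line bundle of degree $g+r$, or a general paracanonical curve $(C,K_C\otimes\eta)$ of level $\ell\ge2$, in which case $r=g-2$.*

*(a) If $d\ge1$ and $g\le 2d$, then $\dim I_j(C)=\max\{0,\chi_j\}$.*

*(b) If $g\ge 2d$ and $r\le 4j$, then $I_j(C)=0$.*

If $\deg L\ge 2g-2$, then $g\ge2d$ implies $r\le4j$. So the theorem solves Problem 1.1 for all $j$ in these degrees. In particular:

**Corollary 1.3.** *For a general paracanonical curve of genus $g\ge5$ and any level $\ell\ge 2$, we have $I_j(C)\neq0$ if and only if $g\ge4j+3$.*

We degenerate $C$ to a rational normal curve together with $g$ chords. The complexes of this curve are dual to a graded piece of the coordinate ring $S$ of $\mathrm{Gr}(2,d+1)$, modulo $g$ linear forms given by the chords. The passage to $S$ is a form of Hermite reciprocity, as used for syzygies in [AFPRW] and explained in [EL]. The linear forms are the Schubert conditions of Castelnuovo's approach to pencils on nodal curves [GH].

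We then let the chords become tangent lines, as in [EH]. The tangent lines give only $2d-1$ independent forms, namely the coefficients of the Wronskian. For $g=2d$ we therefore have to compute which of the extra complexes are obstructed when the tangent lines open up into chords.

Let $A$ be the quotient of $S$ by the coefficients of the Wronskian. It is a Gorenstein algebra of socle degree $n=d-2$. Each linear functional $v$ on the polynomials of degree at most $2n-2$ defines a class $\omega_v\in A_1$ (Section 4), and the obstruction is multiplication by such a class. Let $H(v)=\big(v(x^{a+b})\big)_{0\le a,b<n}$ be the Hankel matrix of $v$.

**Theorem 1.4.** *Let $d\ge3$.*

*(a) The maps $\omega_v^{\,n-2i}:A_i\to A_{n-i}$ are bijective for all $0\le i\le n/2$ if and only if $\det H(v)\ne0$.*

*(b) If $v$ is real and $H(v)$ is positive definite, then $\omega_v$ satisfies the Hodge–Riemann relations. That is, $(-1)^i\int\omega_v^{\,n-2i}f^2>0$ for every $i\le n/2$ and every nonzero real $f\in A_i$ with $\omega_v^{\,n-2i+1}f=0$.*

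Here $\int:A_n\cong\mathbb C$ is normalized in Lemma 5.1. For *general* linear forms on $S$, the Lefschetz property follows from the $g$-theorem by degenerating $S$ to a Stanley–Reisner ring (cf. [RW]). That argument says nothing about the special forms given by chords or tangent lines.

In Section 2 we place $I_j$ in a three term complex. In Section 3 we compute this complex on the degenerate curve. Section 4 identifies the obstruction, and Section 5 proves Theorem 1.4(a). Section 6 contains the proofs of Theorem 1.2 and Corollary 1.3. Theorem 1.4(b), which is not needed for these, is proved in Section 7 with the help of a signature computation in the appendix.

## 2. Quadratic complexes of curves

Let $E_j=H^0(\mathrm{Gr}(j,V^\vee),\mathcal O(2))$. This is the irreducible $GL(V)$-module with two columns of length $j$. By Pieri's rule,
$$E_j=\operatorname{Ker}\big(\wedge^jV\otimes\wedge^jV\to\wedge^{j+1}V\otimes\wedge^{j-1}V\big)=\big(\wedge^{2j}(V\otimes\mathbb C^2)\big)^{SL_2}.\tag{2.1}$$
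We view $B\in E_j$ as a symmetric bilinear form on $\wedge^jV^\vee$. The corresponding complex is $\alpha\mapsto B(\alpha,\alpha)$, for decomposable $\alpha$. We put $E_{-1}=0$.

For $z\in V^\vee$ write $B_z=B(z\wedge\cdot\,,z\wedge\cdot)$. Up to sign, this is contraction with an $SL_2$-invariant element of $\wedge^2(V^\vee\otimes\mathbb C^2)$. Hence $B_z\in E_{j-1}$, and $B$ vanishes on all planes through $z$ if and only if $B_z=0$.

Let $z,w$ run over the affine cone of $X$, and consider
$$E_j\xrightarrow{\ \partial_0\ }E_{j-1}\otimes H^0(L^2)\xrightarrow{\ \partial_1\ }\big(\wedge^{j-2}V\otimes\wedge^{j-1}V\otimes H^0(L^3)\big)\oplus\big(E_{j-2}\otimes H^0(L^2)^{\otimes2}\big).\tag{2.2}$$
Here $(\partial_0B)(z)=B_z$, and the two components of $\partial_1c$ are
$$c(z)(z\wedge\cdot\,,\cdot)\qquad\text{and}\qquad c(z)_w-c(w)_z.\tag{2.3}$$
Clearly $\partial_1\partial_0=0$ and $\operatorname{Ker}\partial_0=I_j(X)$.

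**Lemma 2.1.** *Let $(X_t,L_t)$ be a flat family of reduced projective curves with line bundles. Suppose $L_0$ is very ample and $H^1(L_0^q)=0$ for $q=1,2,3$. Then $\dim I_j(X_t)\le\dim I_j(X_0)$ for $t$ near $0$. Equality holds if (2.2) is exact in the middle for $X_0$.*

*Proof.* Near $t=0$, (2.2) is a complex of vector bundles. The ranks of $\partial_0$ and $\partial_1$ are lower semicontinuous, which gives the inequality. Their sum is at most the rank of the middle term. If the sum attains this value at $t=0$, both ranks are constant near $0$. $\square$

## 3. Quadratic complexes of the central fiber

Let $V$ be the space of polynomials of degree at most $r$. Let $\Gamma\subset\mathbb P^r$ be the rational normal curve $x\mapsto\mathrm{ev}_x$. Choose $g$ general chords $\Lambda_i$, joining the points $a_i,b_i\in\mathbb C$, and set
$$X_0=\Gamma\cup\Lambda_1\cup\dots\cup\Lambda_g,\qquad L_0=\mathcal O_{X_0}(1).$$
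This is a nodal curve of genus $g$ and degree $g+r$. The sequence
$$0\to\bigoplus_i\mathcal O_{\Lambda_i}(q-2)\to L_0^q\to L_0^q|_\Gamma\to0$$
shows that $H^0(L_0)=V$ and that $H^1(L_0^q)=0$ for $q\ge1$.

Let $U$ be the space of polynomials of degree at most $d$. Let $P$ be the bigraded ring of polynomial functions of $(u_1,u_2)\in U\oplus U$, and let $S=P^{SL_2}$. This is the homogeneous coordinate ring of $G=\mathrm{Gr}(2,U)$. We have $S_i\subset P_{i,i}$, and $\dim S_i=s_i$ when $d\ge 1$. For $\xi,\xi'\in U^\vee$ write
$$\xi\wedge\xi'=\xi(u_1)\xi'(u_2)-\xi'(u_1)\xi(u_2)\in S_1 .$$
Put $k(a,b)=\mathrm{ev}_a\wedge\mathrm{ev}_b$ and $k_i=k(a_i,b_i)$.

To $B\in\wedge^jV\otimes\wedge^jV$ we attach the polynomial
$$B(x;y)=B(\mathrm{ev}_{x_1}\wedge\dots\wedge\mathrm{ev}_{x_j},\ \mathrm{ev}_{y_1}\wedge\dots\wedge\mathrm{ev}_{y_j}).$$
This identifies $\wedge^jV\otimes\wedge^jV$ with the polynomials of degree at most $r$ in each variable that alternate in $x$ and in $y$. We write $\Delta$ for the Vandermonde product of an ordered list of variables.

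**Proposition 3.1.** *There are isomorphisms $I_j(\Gamma)\cong S_j^\vee$ and $I_j(X_0)\cong\big(S/(k_1,\dots,k_g)\big)_j^\vee$.*

*Proof.* We have $B_z=0$ for all $z\in\Gamma$ if and only if $B(x;y)$ vanishes for $x_1=y_1$. This means
$$B(x;y)=\Delta(x,y)\,\Psi(x;y),$$
where $\Psi$ is symmetric in $x$ and in $y$, of degree at most $r-(2j-1)=d$ in each variable. Such a $\Psi$ is the same as a linear functional on $P_{j,j}$, through
$$\textstyle\prod_m u_1(x_m)\prod_m u_2(y_m)\longmapsto\Psi(x;y).$$

By (2.1), $B\in E_j$ if and only if the antisymmetrization of $B(x;y)$ in $x_1,\dots,x_j,y_1$ is zero. Equivalently, the symmetrization of $\Psi$ in these variables is zero. This says that $\Psi$ kills the image of the lowering operator $P_{j+1,j-1}\to P_{j,j}$, that is, $\Psi$ factors through the invariant projection onto $S_j$. This gives the first isomorphism.

Now let $B\in I_j(\Gamma)$ and $z=\alpha\,\mathrm{ev}_{a_i}+\beta\,\mathrm{ev}_{b_i}$. For lists $x',y'$ of length $j-1$ we get
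$$B_z(x';y')=\alpha\beta\,\Delta(a_i,x',b_i,y')\big(\Psi(a_i,x';b_i,y')-\Psi(b_i,x';a_i,y')\big).\tag{3.1}$$
The last factor is the functional $\Psi(k_i\,\cdot)$. Since $k_i$ is invariant, this functional vanishes if and only if $\Psi$ kills $k_iS_{j-1}$. $\square$

**Proposition 3.2.** *Let $d\ge1$. Suppose that every relation $\sum f_ik_i=0$ with $f_i\in S_{j-1}$ is a combination of Koszul relations. Then (2.2) is exact in the middle for $X_0$.*

*Proof.* Let $\partial_1c=0$. We first remove the restriction of $c$ to $\Gamma$.

Identify $\mathbb P^j$ with the space of divisors of degree $j$ on $\mathbb P^1$. Division by $\Delta(x)\Delta(y)$ identifies $\wedge^jV\otimes\wedge^jV$ with the sections of $N=\mathcal O(r-j+1,r-j+1)$ on $\mathbb P^j\times\mathbb P^j$. Let $Z$ be the resultant hypersurface, of bidegree $(j,j)$. Its normalization is $\mathbb P^1\times\mathbb P^{j-1}\times\mathbb P^{j-1}$. Its singular locus consists of the pairs with a common divisor of degree two. This locus is irreducible or empty, and at its general point $Z$ has two transversal branches.

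By the first condition in (2.3),
$$c(\mathrm{ev}_z)(x';y')\big/\Delta(z,x')\Delta(z,y')$$
is a section of the pullback of $N$ to the normalization. By the second condition, its values on the two branches agree. So it descends to $Z$ outside codimension two. It then descends everywhere, because a hypersurface satisfies Serre's condition $S_2$.

Since $H^1(N(-Z))=H^1(\mathcal O(d,d))=0$, this section extends to some $B\in\wedge^jV\otimes\wedge^jV$. Thus $B_z=c(z)$ on $\Gamma$. The contraction is $SL_2$-equivariant and $c(z)$ is invariant, so we may replace $B$ by its component in $E_j$. After subtracting $\partial_0B$, we may assume $c|_\Gamma=0$.

Now $c(\alpha\,\mathrm{ev}_{a_i}+\beta\,\mathrm{ev}_{b_i})=\alpha\beta\,c_i$ with $c_i\in E_{j-1}$. The first condition in (2.3) shows that $c_i(x';y')$ vanishes when any variable equals $a_i$ or $b_i$. The second, for $z\in\Lambda_i$ and $w\in\Gamma$, shows that $c_i\in I_{j-1}(\Gamma)$. As in Proposition 3.1,
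$$c_i(x';y')=\Delta(a_i,x',b_i,y')\,\Psi_i(x';y'),\qquad\Psi_i\in S_{j-1}^\vee .$$
For $z\in\Lambda_i$ and $w\in\Lambda_m$, the computation in (3.1) turns the second condition into
$$\Psi_i(k_mf)=\Psi_m(k_if)\qquad(f\in S_{j-2}).$$
So the functional $(f_i)\mapsto\sum\Psi_i(f_i)$ kills the Koszul relations, and hence all relations. Therefore there is $\Psi\in S_j^\vee$ with $\Psi(k_i\,\cdot)=\Psi_i$ for all $i$. By (3.1), the corresponding $B\in I_j(\Gamma)$ satisfies $\partial_0B=c$. $\square$

## 4. Infinitesimal calculations

Let $d\ge2$, and let $\delta_p^a\in U^\vee$ be the $a$-th derivative at $p\in\mathbb C$. The Wronskian
$$W(p)=\delta^0_p\wedge\delta^1_p$$
is a polynomial of degree $2d-2$ in $p$ with coefficients in $S_1$. Linearly independent polynomials have nonzero Wronskian. So the $2d-1$ coefficients have no common zero on $G$, and they form a system of parameters of $S$.

The ring $S$ is Gorenstein of dimension $2d-1$, and $K_G=\mathcal O(-d-1)$. Hence
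$$A=A(d)=S/(\text{coefficients of }W)$$
is Artinian Gorenstein of socle degree $n=d-2$. Its Hilbert function is the $h$-vector of $G$, which is given by the Narayana numbers:
$$h_i=\frac1{n+1}\binom{n+1}{i}\binom{n+1}{i+1},\qquad h(t)=\sum_i h_it^i=(1-t)^{2d-1}\sum_i s_it^i .$$
This sequence is symmetric and unimodal.

Put $\sigma(p)=\delta_p^1\wedge\delta_p^2$, and let $\omega_p$ be its class in $A_1$. Note that
$$W'(p)=\delta^0_p\wedge\delta^2_p,\qquad W''(p)=\delta^0_p\wedge\delta^3_p+\sigma(p).\tag{4.1}$$
The polynomial $\sigma(p)$ has degree at most $2d-4$. Its coefficients of $p^{2d-4}$ and $p^{2d-5}$ are multiples of the two top coefficients of $W$, since each of these involves a single Plücker coordinate. So $\omega_p$ has degree at most $2n-2$ in $p$. Applying a functional $v$ to this polynomial defines $\omega_v$. For $v=\sum v_p\,\mathrm{ev}_p$ we get $\omega_v=\sum v_p\omega_p$.

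Taylor's formula and (4.1) give
$$k(x-\epsilon,x+\epsilon)=2\epsilon\,W(x)+\tfrac13\epsilon^3\big(W''(x)-4\sigma(x)\big)+O(\epsilon^5).\tag{4.2}$$

**Lemma 4.1.** *Let $d\ge3$. There is a functional $v$ with $\det H(v)\neq0$ such that, for $2d$ general chords and all $j$,*
$$\dim\big(S/(k_1,\dots,k_{2d})\big)_j\le\dim(A/\omega_vA)_j .$$

*Proof.* Choose distinct points $x_1,\dots,x_{2d}$ and nonzero numbers $e_1,\dots,e_{2d}$. Put
$$k_i(\epsilon)=k(x_i-\epsilon e_i,\,x_i+\epsilon e_i)\big/2\epsilon e_i .$$
By (4.2), $k_i(0)=W(x_i)$. Any $2d-1$ of these forms span the coefficients of $W$. There is a relation $\sum c_iW(x_i)=0$, with $c_i=\prod_{m\ne i}(x_i-x_m)^{-1}$.

For $\epsilon\ne0$ we may replace $k_{2d}(\epsilon)$ by $\epsilon^{-2}\sum c_ik_i(\epsilon)$ without changing the ideal. By (4.2) this form has a limit at $\epsilon=0$. The class of the limit in $A_1$ is $\omega_v$, where
$$v=-\tfrac23\sum_i c_ie_i^2\,\mathrm{ev}_{x_i}.$$
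The $\mathrm{ev}_{x_i}$ span all functionals on polynomials of degree at most $2n-2$. So $\det H(v)\ne0$ for general $e_i$. The inequality follows by semicontinuity. $\square$

## 5. The study of the obstruction map

For $d\ge3$, the substitution $u=(x-p)\tilde u$ embeds $\mathrm{Gr}(2,d)$ in $G$. The ideal of the image is generated by the forms $\delta_p^0\wedge\xi$ with $\xi\in U^\vee$. Under this substitution,
$$W(q)=(q-p)^2\,\widetilde W(q),\qquad\sigma(q)=(q-p)^2\,\tilde\sigma(q)+(q-p)\widetilde W'(q)+2\widetilde W(q).$$
We obtain a surjection $\rho_p:A(d)\to A(d-1)$. Its kernel is generated by the forms $\delta^0_p\wedge\xi$, and
$$\rho_p(\omega_q)=(q-p)^2\omega_q.\tag{5.1}$$

**Lemma 5.1.** *Let $d\ge3$.*

*(a) $\omega_p\cdot(\delta_p^0\wedge\xi)=0$ for all $\xi$, and $\omega_p^2=0$.*

*(b) Starting from $\int1=1$ on $A(2)=\mathbb C$, one can choose real isomorphisms $\int:A(d)_{d-2}\to\mathbb C$ such that $\int\omega_pf=\int\rho_pf$ for all $p$ and all $f\in A(d)_{d-3}$.*

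*(c) $\operatorname{Ker}\rho_p$ is the annihilator of $\omega_p$.*

*Proof.* The Plücker relation for $\delta_p^0,\delta_p^1,\delta_p^2,\xi$ reads
$$W(p)\,(\delta^2_p\wedge\xi)-W'(p)\,(\delta^1_p\wedge\xi)+\sigma(p)\,(\delta^0_p\wedge\xi)=0.$$
This gives the first claim in (a). For the second, take $\xi=\delta^3_p$ and use (4.1).

Next, $\omega_p\ne0$. By translation we may assume $p=0$. The only coefficient of $W$ with the same weight as $\sigma(0)$ under scaling of $x$ is $W''(0)/2$. By (4.1), it is not proportional to $\sigma(0)$ when $d\ge3$.

Choose any real $\int$ on $A(d)$. By (a) and Gorenstein duality, $f\mapsto\int\omega_pf$ is a nonzero functional that factors through $\rho_p$. So it equals $c(p)\int\rho_pf$ with $c(p)\ne0$. Translations of $x$ act unipotently, hence trivially on both socles. Therefore $c(p)$ is constant, and we rescale to make it $1$. This proves (b). Part (c) follows from (b) and duality in $A(d)$ and $A(d-1)$. $\square$

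The relation $\omega_p^2=0$ is the one that defines the Feigin–Stoyanovsky algebra [FS]. The $\omega_p$ do not generate $A$ when $d\ge5$, and the next result controls the remaining generators. Write $C_j=\frac1{j+1}\binom{2j}j$.

**Proposition 5.2.** *Let $J\subset\mathbb C$ be a set of $s\le n$ points. Then $A/(\omega_p:p\in J)$ vanishes in degrees greater than $n-s/2$. If $s=2j$, it has dimension $C_j$ in degree $n-j$.*

*Proof.* Let $\mathcal S$ be the tautological subbundle on $G$. The $2\times2$ minors of $(\delta^0_p,\delta^1_p,\delta^2_p):\mathcal S\to\mathcal O^3$ are $W(p)$, $W'(p)$ and $\sigma(p)$. Let $F_\bullet$ be the tensor product over $p\in J$ of the Hilbert–Burch complexes
$$0\to\mathcal S(-1)\to\mathcal O(-1)^3\to\mathcal O .$$
Let $\mathfrak a\subset S$ be the ideal generated by the $3s$ minors.

The $2s$ forms $W(p),W'(p)$ are independent combinations of the coefficients of $W$. So they are part of a system of parameters, and $V(\mathfrak a)$ has codimension at least $2s$. The complex $F_\bullet$ has length $2s$ and is exact outside $V(\mathfrak a)$. By the acyclicity lemma it is a resolution.

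Each $F_i$ is a sum of bundles $\mathcal S^{\otimes a}(-a-a')$ with $a+a'\le s$ and $2a+a'=i$. Hence it is a sum of bundles
$$\mathrm{Sym}^m\mathcal S\otimes\mathcal O(-e),\qquad m\le a,\quad e=a+a'+\tfrac12(a-m).\tag{5.2}$$
Bott's theorem [W, Ch. 4] shows that, for $m\le d-2$, no twist of $\mathrm{Sym}^m\mathcal S$ has cohomology in a degree strictly between $0$ and $\dim G=2d-2$. Thus the modules $\bigoplus_qH^0(F_i(q))$ are maximal Cohen–Macaulay. Since $2s<\dim G$, they form a resolution of $S/\mathfrak a$.

It follows that $S/\mathfrak a$ has depth at least $2d-1-2s$, so it is Cohen–Macaulay of that dimension. Complete the forms $W(p),W'(p)$ to a basis of the span of the coefficients of $W$. The $2d-1-2s$ new forms are a regular sequence on $S/\mathfrak a$, with quotient $A/(\omega_p:p\in J)$. This quotient therefore has Hilbert series
$$(1-t)^{-2s}\sum_i(-1)^i\,h_{F_i}(t),\qquad h_F(t)=(1-t)^{2d-1}\sum_qh^0(F(q))\,t^q.\tag{5.3}$$

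Let $F$ be the bundle (5.2). By Serre duality, the largest $q$ with $H^{2d-2}(F(q))\ne0$ is $e-d-1$. So $h_F$ has degree $(2d-1)+(e-d-1)=n+e$. Now $e\le3s/2$, with equality only for $a=s$ and $m=0$. Such summands lie in $F_{2s}$, and each has $h_F=t^eh(t)$, with leading coefficient $1$. Their number is the dimension of the $SL_2$-invariants in $(\mathbb C^2)^{\otimes s}$, which is $C_j$ for $s=2j$. Both claims now follow from (5.3). $\square$

For a set $J$ of $2j\le n$ points, put
$$T_J=T_J(d)=\{f\in A_j:\ \omega_pf=0\text{ for all }p\in J\}.$$

**Corollary 5.3.** *We have $\dim T_J=C_j$. If $2j<n$ and $p\notin J$, then $\rho_p:T_J(d)\to T_J(d-1)$ is an isomorphism.*

*Proof.* The annihilator of an ideal $\mathfrak b$ in $A_j$ is dual to $(A/\mathfrak b)_{n-j}$. So Proposition 5.2 gives the dimension. By (5.1), $\rho_p$ maps $T_J(d)$ into $T_J(d-1)$. By Lemma 5.1(c), an element of the kernel is killed by the $2j+1$ classes $\omega_q$ with $q\in J\cup\{p\}$. It is zero by Proposition 5.2. $\square$

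Fix a set $\Omega\subset\mathbb C$ of $n$ points. For $I\subset\Omega$ write $\omega_I=\prod_{p\in I}\omega_p$. Let $B_I$ be the polynomial ring on variables indexed by $I$, modulo their squares. For $J\subset\Omega$ of even size, define a bilinear form on $T_J$ by
$$\beta_J(f,f')=\textstyle\int\omega_{\Omega\setminus J}\,ff' .$$

**Theorem 5.4.** *Each $\beta_J$ is nondegenerate, and multiplication gives an isomorphism of graded $B_\Omega$-modules*
$$A\ \cong\bigoplus_{J\subset\Omega,\ |J|\ \mathrm{even}}B_{\Omega\setminus J}\otimes T_J .$$
*The summands are orthogonal. On each one, the pairing of $A$ is the product of the standard pairing of $B_{\Omega\setminus J}$ with $\beta_J$.*

*Proof.* Let $f\in T_J$ and $f'\in T_{J'}$, with $|J|=2j$ and $|J'|=2j'$. Suppose that $\omega_If\cdot\omega_{I'}f'$ has degree $n$ and is nonzero. Then $I$, $I'$ and $J\cup J'$ are pairwise disjoint, so
$$|J\cup J'|\le n-|I|-|I'|=j+j' .$$
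This forces $J=J'$ and $I\sqcup I'=\Omega\setminus J$. The statements about the pairing follow.

For the rest we use induction on $n$, the case $n=0$ being trivial. Let $J\ne\Omega$, and let $\rho:A(d)\to A(2j+2)$ be the composite of the $\rho_p$ with $p\in\Omega\setminus J$. By Lemma 5.1(b) and (5.1),
$$\beta_J(f,f')=\prod_{\{p,q\}\subset\Omega\setminus J}(p-q)^2\cdot\int\rho f\cdot\rho f' .\tag{5.4}$$
By Corollary 5.3 and induction, $\beta_J$ is nondegenerate. So the sum of the terms with $J\ne\Omega$ embeds in $A$ as a nondegenerate graded subspace $A'$.

We now use the identity
$$h(t)=\sum_j\binom n{2j}C_j\,t^j(1+t)^{n-2j}$$
(see [C]; on coefficients it is Vandermonde's convolution). If $n$ is odd, it shows that $A'=A$. If $n$ is even, it shows that the orthogonal complement of $A'$ has dimension $C_{n/2}$. This complement is nondegenerate and contains $T_\Omega$, so it equals $T_\Omega$. $\square$

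*Proof of Theorem 1.4(a).* Suppose first that $v=\sum_{p\in\Omega}v_p\,\mathrm{ev}_p$ with $|\Omega|=n$. By (5.4) with $J=\emptyset$,
$$\int\omega_v^{\,n}=n!\prod_pv_p\prod_{\{p,q\}}(p-q)^2=n!\det H(v).$$
Such functionals are dense, so $\int\omega_v^n=n!\det H(v)$ for all $v$. Hence the condition is necessary.

Conversely, let $\det H(v)\ne0$. By Sylvester's theorem, the binary forms of degree $n$ apolar to $v$ form a pencil without base points. A general member has $n$ distinct finite roots. So $v$ has the form above, with all $v_p\neq0$. The algebra $B_{\Omega\setminus J}$ is the cohomology ring of a product of projective lines, and a linear form with nonzero coefficients satisfies hard Lefschetz on it [S]. Every summand in Theorem 5.4 is centered at degree $n/2$, and the result follows. $\square$

## 6. Applications to general curves

**Theorem 6.1.** *Let $d\ge1$ and $g\le2d$, and take $g$ general chords. For every $j\ge1$,*
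$$\dim\big(S/(k_1,\dots,k_g)\big)_j=\max\{0,\chi_j\}.$$
*If $\chi_j>0$, every relation $\sum f_ik_i=0$ with $f_i\in S_{j-1}$ is a combination of Koszul relations.*

*Proof.* By (4.2), $2d-1$ general chords specialize to a basis of the span of the coefficients of $W$. So they form a regular sequence, and this settles the case $g\le2d-1$.

Let $g=2d$. If $d\le2$, the first $2d-1$ forms span $S_1$ and $\chi_j\le0$, so there is nothing to prove. Let $d\ge3$. The ring $\bar S=S/(k_1,\dots,k_{2d-1})$ has Hilbert function $h_i$, and $\chi_j=h_j-h_{j-1}$. By Lemma 4.1 and Theorem 1.4(a), the cokernel of
$$k_{2d}:\bar S_{j-1}\to\bar S_j$$
has dimension at most $\max\{0,h_j-h_{j-1}\}$. So this map has maximal rank. If $\chi_j>0$ it is injective, which gives the statement on relations. $\square$

*Proof of Theorem 1.2.* The pair $(X_0,L_0)$ is a limit of general pairs $(C,L)$ of degree $g+r$, because a nodal curve is smoothable and line bundles on curves are unobstructed.

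For $r=g-2$ it is also a limit of paracanonical curves of level $\ell$. Indeed, $X_0$ is quasi-stable with exceptional components $\Lambda_i$. The line bundle $\eta_0=L_0\otimes\omega_{X_0}^{-1}$ has degree $1$ on each $\Lambda_i$ and degree $-g$ on $\Gamma\cong\mathbb P^1$. Hence
$$\eta_0^{\ell}|_\Gamma\cong\mathcal O_\Gamma\Big(-\sum_i\big(a_i+(\ell-1)b_i\big)\Big).$$
So $(X_0,\eta_0)$ is a quasi-stable curve of level $\ell$ in the sense of [CEFS, §1]. It is a point of the irreducible compactification $\overline{\mathcal R}_{g,\ell}$ of the space of smooth curves of level $\ell$.

In both cases Lemma 2.1 applies.

(a) By Proposition 3.1 and Theorem 6.1, $\dim I_j(X_0)=\max\{0,\chi_j\}$. If this is zero, then $I_j(C)=0$. Otherwise Proposition 3.2 shows that (2.2) is exact in the middle, so $\dim I_j(C)=\chi_j$.

(b) It suffices to show that $I_j(X_0)=0$. For $d\le0$ we have $S_j=0$. For $d=1,2$ the chords span $S_1$. For $d\ge3$, the hypothesis $r\le4j$ says that $2j-1\ge n$. Thus $h_j\le h_{j-1}$, and by Theorem 6.1 the ideal of the first $2d$ chords already contains $S_j$. $\square$

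*Proof of Corollary 1.3.* Here $d=g-1-2j$. If $g\le4j+2$, then $g\ge2d$ and $r\le4j$, so $I_j(C)=0$.

If $g\ge4j+3$, then $g\le2d-1$ and $j\le n$. The number $\chi_j$ is the coefficient of $t^j$ in $h(t)/(1-t)^{2d-1-g}$, so $\chi_j\ge h_j>0$. $\square$

**Remark.** For example, the lines meeting a general Prym-canonical curve of genus $10$ in $\mathbb P^8$ lie in no quadratic line complex. In genus $11$ they lie in exactly $20$ independent ones.

## 7. The Hodge–Riemann relations

**Proposition 7.1.** *If $\Omega\subset\mathbb R$ and $J\subset\Omega$ has $2j$ elements, then $(-1)^j\beta_J$ is positive definite on the real points of $T_J$.*

*Proof.* We use induction on $j$. By (5.4) and Corollary 5.3, we may assume $J=\Omega$ and $n=2j$. The case $j=0$ is clear, so let $j\ge1$.

For $I\ne\emptyset$ of even size, the middle pairing of $B_I$ pairs each subset with its complement, so its signature is zero. By Theorem 5.4, the signature of $\beta_\Omega$ therefore equals that of the pairing on $A_j$. In particular it does not depend on $\Omega$. By Proposition 8.1 it is $\pm C_j$, so $\beta_\Omega$ is definite. It remains to find its sign for one choice of $\Omega$.

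Fix a set $J'$ of $2j-2$ real points, a nonzero real $f\in T_{J'}$, and a real $x\notin J'$. Let $p=x-\epsilon$, $q=x+\epsilon$ and $\Omega=J'\cup\{p,q\}$. Let $\kappa\in A_1$ be the class of $k(p,q)$. By Lemma 5.1(a), $\kappa\omega_p=\kappa\omega_q=0$. Hence $\kappa f\in T_\Omega$.

Put $\tau=-\frac23\epsilon^3(\omega_p+\omega_q)$. Then $\kappa\tau=0$, and $\kappa-\tau=O(\epsilon^5)$ by (4.2). Thus
$$\kappa^2=-\tau^2+O(\epsilon^{10})=-\tfrac89\,\epsilon^6\,\omega_p\omega_q+O(\epsilon^{10}).$$
By Lemma 5.1(b) and (5.1),
$$\int(\kappa f)^2=-\tfrac{32}{9}\,\epsilon^8\int(\rho_x\rho_xf)^2+O(\epsilon^9).$$
By Corollary 5.3, $\rho_x\rho_xf$ is a nonzero element of $T_{J'}(2j)$. By induction, the integral on the right has sign $(-1)^{j-1}$. So $\beta_\Omega$ has sign $(-1)^j$. $\square$

*Proof of Theorem 1.4(b).* By Gauss quadrature, $v=\sum_{p\in\Omega}v_p\,\mathrm{ev}_p$ for a set $\Omega$ of $n$ real points, with all $v_p>0$. On the summand $B_{\Omega\setminus J}\otimes T_J$, the class $\omega_v$ acts through an ample class on a product of projective lines, for which the Hodge–Riemann relations hold. Let $|J|=2j$. The primitive part of this summand in degree $i$ is the primitive part of $B_{\Omega\setminus J}$ in degree $i-j$, tensored with $T_J$. By Proposition 7.1, the form on it is definite of sign $(-1)^{i-j}(-1)^j$. The summands are orthogonal, and the result follows. $\square$

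## 8. Appendix

Let $z$ be the top coefficient of $W$. On the big cell $\{z\ne0\}\subset G$, the other coefficients $W_m$ define a finite polynomial map
$$w=(W_m/z):\mathbb C^{2d-2}\to\mathbb C^{2d-2}.$$
Eremenko and Gabrielov [EG] proved that, for $d=2j+2$, the restriction of $w$ to $\mathbb R^{2d-2}$ has topological degree $\pm C_j$. The following consequence is of the same kind as the Eisenbud–Levine–Khimshiashvili signature formula.

**Proposition 8.1.** *If $n=2j$, the real quadratic form $\int f^2$ on $A_j$ has signature $\pm C_j$.*

*Proof.* Let $(y_m)$ be a real regular value of the complex map $w$. The ring $S/(W_m-y_mz)_m$ is free over $\mathbb C[z]$. Setting $z=1$, we see that the ring $F$ of functions on $w^{-1}(y)$ has a filtration $F_0\subset\dots\subset F_n=F$ with associated graded ring $A$. Put
$$\lambda(f)=\sum_{w(x)=y}\frac{f(x)}{\operatorname{Jac}w(x)} .$$
The form $\lambda(ff')$ is nondegenerate. On the real points of $F$, each pair of conjugate points of the fiber contributes a hyperbolic plane. So the signature is the sum of the signs of the Jacobian at the real points of the fiber, which is $\pm C_j$.

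The volume form of the big cell has a pole of order $d+1$ along $z=0$. For $f\in S_i$, the form
$$\frac{f/z^i}{\prod_m(W_m/z-y_m)}\ d\mathrm{vol}$$
therefore has order at least $(2d-2)-(d+1)-i=n-1-i$ along $z=0$. The global residue theorem on $G$ gives $\lambda(F_{n-1})=0$. Hence $\lambda$ induces a nonzero real multiple of $\int$ on $A_n$.

It follows that $F_{j-1}$ is isotropic. Its orthogonal complement contains $F_j$, and equals $F_j$ by the symmetry of the $h_i$. So the signature on $F$ equals the signature on $F_j/F_{j-1}=A_j$. $\square$
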